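\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fr}{\mathrm{f}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The critical curve of the Ashkin--Teller model\\ beyond the ferromagnetic regime}
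\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The isotropic Ashkin--Teller model consists of two Ising configurations $\tau,\tau'$ with coupling constant $J$, whose product interacts with coupling constant $U$. On $\Z^2$ and for $U<0$, the ferromagnetic transition is predicted to take place at the self-dual curve $\sinh 2J=e^{-2U}$. We prove this for all $U\in[-\frac14\log(1+\sqrt2),0)$. Below the curve, $\tau$, $\tau'$ and $\tau\tau'$ admit exponential decay uniformly in the boundary condition, and above it they are all ordered. We also show that the $\Z_4$ Villain model passes directly from exponential decay to long-range order at $\beta=2/\pi$, and that an arbitrarily weak staggering localises the height function of the F-model with $\mathbf c\geq2^{1/4}$.

The proof does not use stochastic monotonicity, crossing estimates or exact solvability. Its main ingredient is a differential inequality that involves only the two-point function of $\tau\tau'$.
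\end{abstract}

\section{Introduction}

\subsection{The Ashkin--Teller model with negative four-spin coupling}
In its spin representation~\cite{Fan72}, the isotropic \emph{Ashkin--Teller} (AT) model~\cite{AshTel43} has the formal Hamiltonian
\begin{equation}\label{eq:ham}
-\sum_{xy}\Big(J(\tau_x\tau_y+\tau'_x\tau'_y)+U\tau_x\tau'_x\tau_y\tau'_y\Big),\qquad \tau_x,\tau'_x\in\{-1,1\}.
\end{equation}
On the square lattice it is self-dual when $\sinh 2J=e^{-2U}$~\cite{MitSte71}. According to the predicted phase diagram~\cite{DitBanGreKad80,Bax89}, the part of this curve where $U\leq J$ separates a disordered phase from a ferromagnetic one, and the critical exponents vary continuously along it. Aoun, Dober and Glazman~\cite{AouDobGla24} proved the phase diagram for $U\geq0$.

For $U<0$, much is known \emph{on} the self-dual curve, where the model is equivalent to a homogeneous six-vertex model. The corresponding height function is delocalised~\cite{DumKarManOul24,GlaLam25}, and its scaling limit is the subject of several recent works, among them~\cite{DumKozLamMan26,OAI26}. These results do not say what happens \emph{off} the curve, where the six-vertex model is staggered and has no known exact solution. In particular, they do not exclude that the curve lies inside a massless phase. For small $|U|$, the specific heat and energy correlations near criticality were obtained by renormalisation methods~\cite{Mas04,GiuMas05}.

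The starting point of this article is the work of Dober~\cite{Dob24}. In the regime where $U<0$ and the graphical representation of~\cite{PfiVel97,ChaMac97} is positively associated, he proved sharpness along a family of curves in the anisotropic model by means of the OSSS inequality~\cite{DumRaoTas19}. These curves do not stay in the isotropic plane. For the isotropic model, he outlined how a sharp transition at the self-dual curve would follow from a conjectural monotonicity property~\cite[Conjecture~1]{Dob24}.

Here we prove this sharp transition unconditionally, by a different route, on an explicit interval of negative values of $U$. There are two obstacles. The first is monotonicity in the parameters, since $\tau$ and $\tau'$ are negatively correlated. We overcome it by treating the pair as one $\Z_4$-valued spin and applying Ginibre's method~\cite{Gin70}. The second is that monotonicity of this kind does not imply sharpness. Indeed, it also holds in the $\Z_N$ models with large $N$, which have an intermediate massless phase~\cite{EliPeaShi79,FroSpe81}. Most of the article is devoted to excluding such a phase.

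\subsection{Definition of the models}
Set $\B_n:=\{-n,\dots,n\}^d$. For finite $\Lambda\subset\Z^d$, let $E_\Lambda$ be the set of edges with at least one endpoint in $\Lambda$.

\paragraph{The Ashkin--Teller model.}
Let $J>0$ and $U\in\R$. We write $\av{\cdot}^{\eta,\eta'}_{\Lambda,J,U}$ for the expectation under the Gibbs measure with Hamiltonian~\eqref{eq:ham}, summed over $E_\Lambda$, on the pairs $(\tau,\tau')$ that equal $(\eta,\eta')$ outside $\Lambda$.

\paragraph{Angle variables.}
Let $\T:=\frac\pi2\Z/2\pi\Z$. We encode $(\tau_x,\tau'_x)$ by the angle $\theta_x\in\T$ such that
\[
\tau_x=\cos\theta_x+\sin\theta_x,\qquad \tau'_x=\cos\theta_x-\sin\theta_x,\qquad\text{and we set}\quad s_x:=\tau_x\tau'_x=\cos2\theta_x .
\]
Up to a constant factor, the Boltzmann weight of an edge $xy$ is $W_{a,b}(\theta_x-\theta_y)$, where
\begin{equation}\label{eq:W}
W_{a,b}(\theta):=\cos^2\theta+a\cos\theta+b\sin^2\theta,\qquad a=\tanh2J,\qquad b=\frac{e^{-2U}}{\cosh2J}.
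\end{equation}
The pair $(a,b)$ ranges over $(0,1)\times(0,\infty)$. The self-dual curve is $\{a=b\}$, and $U<0$ if and only if $a^2+b^2>1$. In these variables we write $\av{\cdot}^\xi_{\Lambda,a,b}$, where $\xi\in\T^{\Z^d}$ is the boundary condition. The superscript $+$ stands for $\xi\equiv0$, that is, for $\eta\equiv\eta'\equiv1$.

\paragraph{The staggered six-vertex height function.}
Let $(\Z^2)^*:=(\frac12,\frac12)+\Z^2$, and let $e^*$ be the edge dual to $e$. Consider the functions $h:\Z^2\cup(\Z^2)^*\to\Z$ that change by $\pm1$ between each vertex and the centre of each face containing it. We require that, outside $[-n,n]^2$, they equal $0$ on $\Z^2$ and $1$ on $(\Z^2)^*$. An edge $e\in E_{\B_n}$ receives weight $a$ if $h$ is not constant on $e^*$, weight $b$ if $h$ is not constant on $e$, and weight $1$ otherwise. We call the resulting probability measure $\mathtt{HF}_{n,a,b}$. For $a=b$, this is the F-model with parameter $\mathbf c=1/a$.

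\subsection{Statement of main results}

\paragraph{Sharp transition at the self-dual curve.}
Define $J_\sd=J_\sd(U)$ by $\sinh2J_\sd=e^{-2U}$, and set
\[
U_*:=-\tfrac14\log(1+\sqrt2)\approx-0.22.
\]

\begin{theorem}\label{thm:AT}
Let $d=2$, $U\in[U_*,0)$ and $J>0$.
\begin{enumerate}[label=(\roman*)]
\item If $J<J_\sd$, there exists $c>0$ such that, for every $n\geq0$ and every boundary condition,
\[
\big|\av{\tau_0}^{\eta,\eta'}_{\B_n,J,U}\big|\leq2e^{-cn}\qquad\text{and}\qquad\big|\av{\tau_0\tau'_0}^{\eta,\eta'}_{\B_n,J,U}\big|\leq2e^{-cn}.
\]
\item If $J>J_\sd$, there exists $c>0$ such that, for every finite $\Lambda$,
\[
\av{\tau_0}^{+,+}_{\Lambda,J,U}\geq\av{\tau_0\tau'_0}^{+,+}_{\Lambda,J,U}\geq c.
\]
\item If $J=J_\sd$, the infinite-volume limit $\av{\cdot}^{+,+}_{J,U}$ exists and $\sum_{n\geq0}\av{s_0s_{(n,0)}}^{+,+}_{J,U}=\infty$.
\end{enumerate}
\end{theorem}

Part (i) extends to mixtures of boundary conditions, such as the condition $(+,\fr)$ of~\cite{Dob24}. It implies exponential decay of the two-point functions in every Gibbs measure. Together with~\cite{AouDobGla24}, the theorem identifies the ordered and disordered phases for all $J>0$ and $U\geq U_*$.

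We deduce it from the following statement, in which $U$ may have either sign.

\begin{theorem}\label{thm:general}
Let $d=2$, and let $(a,b)\in(0,1)\times(0,\infty)$ satisfy
\begin{equation}\label{eq:R}\tag{R}
\min\{a,b\}^2\,(a^2+b^2)<1 .
\end{equation}
\begin{enumerate}[label=(\roman*)]
\item If $a<b$, there exists $c>0$ such that $|\av{e^{i\theta_0}}^\xi_{\B_n,a,b}|\leq e^{-cn}$ for all $n$ and $\xi$.
\item If $a>b$, then $\inf_\Lambda\av{s_0}^+_{\Lambda,a,b}>0$.
\end{enumerate}
\end{theorem}

We do not reach all negative values of $U$. The part of the self-dual curve where $U<0$ corresponds to $\mathbf c\in(1,\sqrt2)$, and we cover $\mathbf c\in[2^{1/4},\sqrt2)$. For $U<U_*$, condition~\eqref{eq:R} fails on a compact interval of values of $J$ around $J_\sd$, and there the problem remains open. Remark~\ref{rem:limit} describes the obstruction.

\paragraph{The $\Z_4$ Villain model.}
This is the $\T$-valued model with edge weight $\sum_{j\in\Z}e^{-\beta(\theta+2\pi j)^2/2}$. Among the $\Z_N$ Villain models, $N=4$ is the largest value for which no massless phase is expected~\cite{EliPeaShi79}.

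\begin{corollary}\label{cor:villain}
In the $\Z_4$ Villain model on $\Z^2$, the magnetisation $\av{\cos\theta_0}^+_{\B_n}$ decays exponentially in $n$ if $\beta<2/\pi$, and is bounded away from zero if $\beta>2/\pi$.
\end{corollary}

\paragraph{Localisation by staggering.}
The height function is delocalised when $a=b\in[\frac12,1]$~\cite{DumKarManOul24,GlaLam25}. Within~\eqref{eq:R}, any staggering destroys this behaviour. We take $a<b$, since exchanging the two lattices exchanges $a$ and $b$.

\begin{corollary}\label{cor:hf}
If $0<a<b$ satisfy~\eqref{eq:R}, then the variance of $h_0$ under $\mathtt{HF}_{n,a,b}$ is bounded uniformly in $n$.
\end{corollary}

\paragraph{Monotonicity in all dimensions.}
Our correlation inequalities hold on every graph for parameters in
\[
\cG:=\{(a,b)\in(0,1)^2:a^4+b^4\leq1\},\qquad\text{that is, for}\quad J>0\ \text{ and }\ \cosh4J\geq e^{-8U}.
\]
The next statement may be compared with the `jump monotonicity' of~\cite[Proposition~1.1]{Dob24}.

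\begin{proposition}\label{prop:mono}
Let $d\geq2$ and let $\Lambda\subset\Z^d$ be finite. Within $\cG$, both $\av{\tau_0}^{+,+}_{\Lambda,J,U}$ and $\av{\tau_0\tau'_0}^{+,+}_{\Lambda,J,U}$ are non-decreasing in $J$ and in $U$. If moreover $U\leq0$, then
\[
\big(\av{\tau_0}^{+,+}_{\Lambda,J,U}\big)^4\leq\av{\tau_0\tau'_0}^{+,+}_{\Lambda,J,U}\leq\av{\tau_0}^{+,+}_{\Lambda,J,U},
\]
so that $\tau$ and $\tau\tau'$ order simultaneously.
\end{proposition}

\subsection{Overview and organisation of the article}
Let $\chi:=\sum_{n\geq0}\av{s_0s_{(n,0)}}^+$ be the sum of the two-point function of $s=\tau\tau'$ along an axis.
\begin{itemize}
\item Section~\ref{sec:notation} fixes notation and recalls two duality identities.

\item In Section~\ref{sec:ineq}, we show that $s$ satisfies in $\cG$ the inequalities known for Ising ferromagnets from the work of Ginibre~\cite{Gin70}, Lebowitz~\cite{Leb77}, and Messager and Miracle-Sol\'e~\cite{MesMir77}. A different, four-point inequality of Lebowitz was extended to $U<0$ in~\cite{ChaSht00}.

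\item Section~\ref{sec:diff} contains the main step. We prove a truncated form of the inequality $\partial_U\chi\geq\frac12\chi^2$. It implies that, if $\chi=\infty$ at some point, then any increase of $U$ orders $s$. It takes the place of the differential inequalities in~\cite{AizBarFer87,DumTas16,DumRaoTas19,EngHeeLis26}.

\item In Section~\ref{sec:sd}, we show that $\chi=\infty$ on the self-dual curve. Otherwise, the model would carry a translation-invariant half-integer that changes sign under a symmetry. This argument is in the spirit of~\cite{AizNac94,AizGolLeb01}.

\item In Section~\ref{sec:exp}, we convert the order of $s$ into exponential decay for the dual model, adapting the surface tension bound of Lebowitz and Pfister~\cite{LebPfi81}.

\item In Section~\ref{sec:proofs}, we deduce the theorems and their corollaries.
\end{itemize}

\section{Notation and conventions}\label{sec:notation}

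\paragraph{Measures on finite graphs.}
Let $(V,E)$ be a finite graph with a fixed orientation of its edges, and let $\partial\subseteq V$ be a possibly empty boundary set. For an edge $e$ from $x$ to $y$, set $\theta_e:=\theta_x-\theta_y$. For $X\subseteq V$ and $k\in\Z^V$, set $s_X:=\prod_{x\in X}s_x$ and $k\cdot\theta:=\sum_xk_x\theta_x$. In particular, $s_e=s_xs_y$, and $s_X=\cos(k\cdot\theta)$ for $k=2\cdot\mathbf 1_X$.

Given \emph{weights} $w=(a_e,b_e)_{e\in E}$ in $[0,1)\times(0,\infty)$, boundary values $\xi\in\T^\partial$ and a \emph{twist} $\psi\in\T^E$, define a probability measure on $\T^V$ by
\[
\mu_w^{\xi,\psi}[\theta]\propto\ind{\theta=\xi\text{ on }\partial}\prod_{e\in E}W_{a_e,b_e}(\theta_e+\psi_e).
\]
Since $W_{0,1}\equiv1$, assigning the weight $(0,1)$ to an edge deletes it. The measure $\mu_w^{0,0}$ is invariant under $\theta\mapsto-\theta$, so $\sin(k\cdot\theta)$ has mean zero under it.

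We often fix $a$ and write $b=e^{-2u}$, so that $u$ differs from $U$ by a constant. Then
\begin{equation}\label{eq:u}
W_{a,b}(\theta)=W_{a,1}(\theta)\,e^{u(\cos2\theta-1)}.
\end{equation}
Distances are measured in the maximum norm.

\paragraph{Duality.}
Let $d=2$. The edges dual to $E_{\B_n}$ are the edges of the box $\D_n:=\{-n-\frac12,\dots,n+\frac12\}^2$. We write $Z^{+,\psi}_{n,a,b}$ for the partition function on $\B_n$ with boundary condition $+$ and twist $\psi$, and $Z^{\fr,\psi}_{n,a,b}$ for the partition function on $\D_n$ with $\partial=\varnothing$. The untwisted expectation in the latter case is $\av{\cdot}^\fr_{\D_n,a,b}$. Vertical edges of $\D_n$ are oriented upwards.

\begin{lemma}\label{lem:duality}
Let $a,b\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item Let $\psi=\pi$ on the edges crossed by a path in $\D_n$ from $x'$ to $y'$, and $\psi=0$ elsewhere. Then $Z^{+,\psi}_{n,a,b}/Z^{+,0}_{n,a,b}=\av{s_{x'}s_{y'}}^\fr_{\D_n,b,a}$.
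\item Let $\psi=\frac\pi2$ on the edges of $\D_n$ that cross the positive horizontal axis, and $\psi=0$ elsewhere. Then $\av{\cos\theta_0}^+_{\B_n,a,b}=Z^{\fr,\psi}_{n,b,a}/Z^{\fr,0}_{n,b,a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On every edge, insert the Fourier expansion
\[
W_{a,b}(\theta)=\tfrac{1+b}2+a\cos\theta+\tfrac{1-b}2\cos2\theta=\tfrac12\sum_{j\in\Z/4\Z}W_{b,a}\big(\tfrac\pi2j\big)\,e^{ij\theta}.
\]
Summation over $\theta$ forces $(j_e)$ to be divergence-free modulo $4$ on $\B_n$. Equivalently, $\frac\pi2j$ is the gradient of a $\T$-valued function on $\D_n$, which is unique up to a constant. In (i), the twist contributes the product of $(-1)^{j_e}$ along the path, which is $s_{x'}s_{y'}$. In (ii), the factor $e^{i\theta_0}$ creates a unit divergence at the origin, which is removed by subtracting a unit flow along the positive axis. The direction of this flow is immaterial since $W_{b,a}$ is even.
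\end{proof}

\section{Correlation inequalities}\label{sec:ineq}

\subsection{Duplicated variables}
Ginibre's theorem requires $\log W_{a,b}$ to be positive definite up to a constant, which means $U\geq0$. His proof, however, only needs a certain kernel built from $W_{a,b}$ to be positive semidefinite, as is familiar from the case of Villain weights. We determine when this holds. The treatment of twists follows~\cite{MesMirPfi78}.

We write $w\succeq w'$ if, for every edge $e$,
\begin{equation}\label{eq:order}
a_e\geq a'_e,\qquad b_e\leq b'_e\qquad\text{and}\qquad(a_ea'_e)^2+(b_eb'_e)^2\leq1 .
\end{equation}
If both $(a_e,b_e)$ and $(a'_e,b'_e)$ lie in $\cG\cup\{(0,1)\}$, the last condition holds by the Cauchy--Schwarz inequality.

Let $\theta\sim\mu_w^{0,0}$ and $\theta'\sim\mu_{w'}^{\xi,\psi}$ be independent, and let $s'_x:=\cos2\theta'_x$. The map $(\alpha,\beta)\mapsto(\alpha-\beta,\alpha+\beta)$ is two-to-one from $\T^2\cup(\frac\pi4+\T)^2$ onto $\T^2$. For each $x\notin\partial$, choose independently and uniformly one of the two pairs $(\alpha_x,\beta_x)$ with
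\begin{equation}\label{eq:ab}
\theta_x=\alpha_x-\beta_x\qquad\text{and}\qquad\theta'_x=\alpha_x+\beta_x .
\end{equation}
For $x\in\partial$, let $\alpha_x=\beta_x$ be a fixed half of $\xi_x$. Both $\alpha_x$ and $\beta_x$ lie in $\T$ if $s_xs'_x=1$, and both lie in $\frac\pi4+\T$ otherwise.

\begin{lemma}\label{lem:psd}
Let $w\succeq w'$ and $t\in\{-1,1\}^V$. The bilinear form
\[
Q_t(\Phi,\Psi):=\E\big[\Phi(\alpha)\Psi(\beta)\ind{ss'=t}\big]
\]
on real functions $\Phi,\Psi$ is symmetric and positive semidefinite.
\end{lemma}

\begin{proof}
Consider one edge, and set $K(\alpha,\beta):=W_{a,b}(\alpha-\beta)W_{a',b'}(\alpha+\beta)$. If $\alpha,\beta\in\T$, then
\begin{equation}\label{eq:Keven}
\begin{aligned}
K(\alpha,\beta)={}&\begin{pmatrix}\cos^2\alpha&\sin^2\alpha\end{pmatrix}
\begin{pmatrix}1+aa'&bb'\\ bb'&1-aa'\end{pmatrix}
\begin{pmatrix}\cos^2\beta\\ \sin^2\beta\end{pmatrix}\\
&+(a+a')\cos\alpha\cos\beta+(a-a')\sin\alpha\sin\beta .
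\end{aligned}
\end{equation}
If $\alpha,\beta\in\frac\pi4+\T$, then $p:=2\cos\alpha\cos\beta$ and $q:=2\sin\alpha\sin\beta$ are signs. We have $K=b'(1+ap)$ when $p=q$, and $K=b(1+a'p)$ when $p=-q$. Thus
\begin{equation}\label{eq:Kodd}
2K(\alpha,\beta)=(b'+b)+(b'-b)\,pq+(ab'+a'b)\,p+(ab'-a'b)\,q .
\end{equation}
By~\eqref{eq:order}, $K$ is a positive semidefinite kernel on each of the two cosets.

On the event $\{ss'=t\}$, the configurations $\alpha$ and $\beta$ range freely over one and the same set. Their weight is proportional to $\prod_eK_e(\alpha_e+\psi_e/2,\,\beta_e+\psi_e/2)$, and both arguments of $K_e$ lie in a single coset determined by $t$ and $\psi_e$. A product of positive semidefinite kernels is positive semidefinite.
\end{proof}

\begin{proposition}\label{prop:ineq}
Let $\av{\cdot}$ be the expectation under $\mu_w^{0,0}$, and set $f(k):=\av{\cos(k\cdot\theta)}$. Let $k,l\in\Z^V$, $X,Y,Z\subseteq V$ and $\varepsilon\in\{-1,1\}$.
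\begin{enumerate}[label=(\roman*)]
\item If $w\succeq w'$ and $\av{\cdot}'$ is the expectation under a mixture of measures $\mu_{w'}^{\xi,\psi}$, then
\begin{align}
f(k)&\geq\big|\av{e^{ik\cdot\theta}}'\big|,\label{eq:G1}\\
\av{s_X}-\varepsilon\av{s_X}'&\geq\big|\av{s_Xs_Y}\av{s_Y}'-\varepsilon\av{s_Y}\av{s_Xs_Y}'\big|.\label{eq:G2}
\end{align}
\item If all weights of $w$ lie in $\cG$, then
\begin{align}
\av{s_Xs_Y}-\av{s_X}\av{s_Y}&\geq\big|\av{s_Xs_Ys_Z}\av{s_Z}-\av{s_Xs_Z}\av{s_Ys_Z}\big|,\label{eq:G3}\\
f(k+l)f(k-l)&\geq f(k)^2f(l)^2.\label{eq:G4}
\end{align}
\end{enumerate}
\end{proposition}

For lattice Gaussian weights,~\eqref{eq:G4} is an inequality of Regev and Stephens-Davidowitz~\cite{RegSte17}.

\begin{proof}
(i) Both inequalities pass to mixtures, so we may fix $\xi$ and $\psi$. For $\phi\in\R$,
\[
\cos(k\cdot\theta)-\cos(k\cdot\theta'+\phi)=2\sin\big(k\cdot\alpha+\tfrac\phi2\big)\sin\big(k\cdot\beta+\tfrac\phi2\big).
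\]
By Lemma~\ref{lem:psd}, this has non-negative expectation on each event $\{ss'=t\}$. Summing over $t$ and optimising over $\phi$ gives~\eqref{eq:G1}. Taking $k=2\cdot\mathbf 1_X$ and $\phi\in\{0,\pi\}$ gives $\E[(s_X-\varepsilon s'_X)(1\pm s_Ys'_Y)]\geq0$, which is~\eqref{eq:G2}.

(ii) Take $w'=w$, $\xi=0$ and $\psi=0$. The product $(s_X-s'_X)(s_Y-s'_Y)$ is again of the form $\Phi(\alpha)\Phi(\beta)$. Hence $\E[(s_X-s'_X)(s_Y-s'_Y)(1\pm s_Zs'_Z)]\geq0$, which is~\eqref{eq:G3}.

Finally, let $Q:=\sum_tQ_t$ and $\Phi_k(\alpha):=\cos(k\cdot\alpha)$. Then
\[
Q(\Phi_{k+l},\Phi_{k-l})=\tfrac12\E\big[\cos(k\cdot\theta'+l\cdot\theta)+\cos(k\cdot\theta+l\cdot\theta')\big]=f(k)f(l).
\]
In particular $Q(\Phi_k,\Phi_k)=f(k)$, and~\eqref{eq:G4} is the Cauchy--Schwarz inequality for $Q$.
\end{proof}

\begin{lemma}\label{lem:stau}
If $1-a\leq b\leq1+a$, then $\av{s_0}^+_{\Lambda,a,b}\leq\av{\tau_0}^+_{\Lambda,a,b}=\av{\cos\theta_0}^+_{\Lambda,a,b}$.
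\end{lemma}

\begin{proof}
The assumption is equivalent to $J\geq|U|$. Given $\tau'$, the configuration $\tau$ is then an Ising model with couplings $J+U\tau'_x\tau'_y\geq0$ and boundary condition $+$. Its magnetisation is non-negative, whence $\av{\tau_0(1-\tau'_0)}^+_{\Lambda,a,b}\geq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mono}]
By~\eqref{eq:W}, $a$ is non-decreasing and $b$ is non-increasing in both $J$ and $U$. Monotonicity therefore follows from~\eqref{eq:G1}. The lower bound is~\eqref{eq:G4} with $k=l=\mathbf 1_{\{0\}}$. The upper bound is Lemma~\ref{lem:stau}, which applies since $b<1$ and $a^2+b^2\geq1$.
\end{proof}

\subsection{The infinite-volume measure}
From now on, $d=2$.

\begin{lemma}\label{lem:state}
Let $(a,b)\in\cG$.
\begin{enumerate}[label=(\roman*)]
\item The limit $\av{\cdot}^+_{a,b}:=\lim_{\Lambda\nearrow\Z^2}\av{\cdot}^+_{\Lambda,a,b}$ exists, is invariant under the symmetries of $\Z^2$, and is mixing. The expectations of $\cos(k\cdot\theta)$ decrease to their limits.
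\item If $m(a,b):=\av{s_0}^+_{a,b}$ vanishes, then the limit is invariant under $\theta\mapsto\theta+\frac\pi2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\Lambda\subseteq\Delta$, the measure on $\Delta$ restricts to a mixture of measures on $\Lambda$. By~\eqref{eq:G1}, for finitely supported $k$, the numbers $\av{e^{ik\cdot\theta}}^+_{\Lambda,a,b}$ thus decrease to a limit $f(k)\geq0$. This proves existence and invariance.

Similarly, every Gibbs measure $\nu$ satisfies $|\nu(e^{ik\cdot\theta})|\leq f(k)$. If the limit is a non-trivial convex combination of two Gibbs measures, both must therefore have Fourier coefficients $f(k)$. Hence the limit is extremal, and in particular mixing~\cite[Theorem~6.58]{FriVel17}.

(ii) By~\eqref{eq:G4}, the set $H:=\{k:f(k)>0\}$ is a group. It contains $4\cdot\mathbf 1_{\{0\}}$. It also contains $\mathbf 1_{\{x\}}-\mathbf 1_{\{y\}}$ for every edge $xy$, because deleting all other edges in~\eqref{eq:G1} gives the lower bound $a/(1+b)$. Hence $H$ contains every $k$ with $\sum_xk_x\in4\Z$. If it contained any other element, it would contain $2\cdot\mathbf 1_{\{0\}}$, contradicting $m(a,b)=0$. Thus $f(k)=0$ unless $\sum_xk_x\in4\Z$, which is the claimed invariance.
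\end{proof}

\subsection{Monotonicity of the two-point function}
For $(a,b)\in\cG$, set $G(x):=\av{s_0s_x}^+_{a,b}\geq0$ and $g(n):=G(n,0)$.

\begin{lemma}\label{lem:mms}
For all $i,j\geq0$,
\[
G(i+1,j)\leq G(i,j)\qquad\text{and}\qquad g(i+j)\leq G(i,j)\leq g(\max\{i,j\}).
\]
\end{lemma}

\begin{proof}
Let $L$ be either a diagonal line through vertices or a vertical line through midpoints of edges, and let $R$ be the reflection in $L$. We claim that
\begin{equation}\label{eq:refl}
G(x-y)\geq G(x-Ry)\qquad\text{for $x,y$ strictly on the same side of $L$.}
\end{equation}
The line $\{x_1=i+\frac12\}$ then gives the first inequality. The line $\{x_1-x_2=i-j+1\}$ gives $G(i+1,j-1)\leq G(i,j)$ for $i\geq j$. The remaining inequalities follow by iteration and symmetry.

It suffices to prove~\eqref{eq:refl} in a finite volume $\Lambda=R\Lambda$. For $z$ in the closed half-plane containing $x$ and $y$, set $\theta'_z:=\theta_{Rz}$. Pass to the variables~\eqref{eq:ab}, with $\alpha_z=\beta_z=0$ outside $\Lambda$. The weight of a configuration becomes
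\[
\prod_eK(\alpha_e,\beta_e)\prod_z\rho_z(2\beta_z),
\]
where both products are over the half-plane and $K$ is as above with $(a',b')=(a,b)$. Here $\rho_z$ is the indicator of $0$ if $z\in L$, equals $W_{a,b}$ if $z$ is adjacent to $Rz$, and equals $1$ otherwise. We have to show that the expectation of $(s_x-s'_x)(s_y-s'_y)$ is non-negative.

Fix $t=ss'$. Call a function \emph{positive} if, given $t$, it is a polynomial with non-negative coefficients in the variables $\cos\alpha_z,\sin\alpha_z,\cos\beta_z,\sin\beta_z$. The functions $s_z-s'_z=2\sin2\alpha_z\sin2\beta_z$, $\cos\alpha_e$ and $\cos\beta_e$ are positive. We check that $K(\alpha_e,\beta_e)$ is positive for every edge $e=vz$.
\begin{itemize}
\item If $t_v\neq t_z$, then $K=b+2ab\cos\alpha_e\cos\beta_e$ by~\eqref{eq:Kodd}.
\item If $t_v=t_z=1$, then $\sin^2\alpha_e=\sin^2\alpha_v\cos^2\alpha_z+\cos^2\alpha_v\sin^2\alpha_z$, and likewise for $\beta$. Thus every term in~\eqref{eq:Keven} is positive.
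\item If $t_v=t_z=-1$, then $\cos2\alpha_e=\sin2\alpha_v\sin2\alpha_z$, and likewise for $\beta$. We rewrite~\eqref{eq:Keven} as
\[
K=\tfrac{1+b^2}2+\tfrac{a^2}2(\cos2\alpha_e+\cos2\beta_e)+\tfrac{1-b^2}2\cos2\alpha_e\cos2\beta_e+2a\cos\alpha_e\cos\beta_e .
\]
\end{itemize}
It remains to sum a monomial against $\prod_z\rho_z(2\beta_z)$. This sum factorises over the variables $\alpha_z$ and $\beta_z$. The maps $\phi\mapsto-\phi$ and $\phi\mapsto\pi-\phi$ preserve both cosets as well as $\rho_z(2\phi)$. Hence a factor with $z\in\Lambda$ vanishes unless its exponents are even, in which case it is non-negative. The factors with $z\notin\Lambda$ are clearly non-negative.
\end{proof}

\section{A differential inequality}\label{sec:diff}
In this section, $a$ is fixed and $b=e^{-2u}$. We indicate the dependence on $u$ where needed. Define
\[
A_N(u):=\frac1N\sum_{n=0}^{N-1}g_u(n).
\]
Within $\cG$, this quantity is non-decreasing in $u$ by~\eqref{eq:G1} and non-increasing in $N$ by Lemma~\ref{lem:mms}. By mixing, it tends to $m(u)^2$ as $N\to\infty$.

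\begin{proposition}\label{prop:diff}
Let $(a,e^{-2u})\in\cG$. For all $\delta>0$ and $N\geq1$,
\[
\sqrt{A_N(u)}\leq m(u+\delta)+\frac8{\sqrt{N\delta}} .
\]
In particular, if $m(u+\delta)=0$, then $\sum_{n\geq0}g_u(n)\leq64/\delta$.
\end{proposition}

\begin{proof}
The parameters remain in $\cG$ when $u$ is increased. We proceed in two steps.

\smallskip
\noindent\textbf{Step 1.} With $T_N:=\sum_{j=0}^{N-1}(g(j)-g(N))$, we have
\begin{equation}\label{eq:step1}
2N\big(A_{2N}(u+\delta)-A_{2N}(u)\big)\geq\frac12\int_u^{u+\delta}T_N(u')^2\,\mathrm du' .
\end{equation}

Let $v=(n,0)$ with $n\geq1$. By~\eqref{eq:u}, the derivative of $\av{s_0s_v}^+_\Lambda$ in $u$ is the sum over the edges $xy$ of the covariances of $s_0s_v$ and $s_xs_y$. We bound each of them by~\eqref{eq:G3} with $s_X=s_0s_v$, $s_Y=s_xs_y$ and $s_Z=s_0s_x$. Integrating and letting $\Lambda\nearrow\Z^2$, we obtain from Fatou's lemma that
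\begin{equation}\label{eq:wronskian}
g_{u+\delta}(n)-g_u(n)\geq\int_u^{u+\delta}\sum_{xy}\big|G(x)G(v-y)-G(y)G(v-x)\big|\,\mathrm du' .
\end{equation}
Take $x=(i,j)$, $y=(i+1,j)$ and $n=i+1+k$, where $i,j,k\geq0$. By Lemma~\ref{lem:mms}, the corresponding summand is at least
\[
G(i,j)G(k,j)-G(i+1,j)G(k+1,j)\geq\big(G(i,j)-G(i+1,j)\big)\,g(j+k).
\]
We sum~\eqref{eq:wronskian} over $1\leq n<2N$ and keep only the terms with $i<N$ and $l:=j+k<N$. Distinct triples $(i,j,k)$ correspond to distinct pairs $(n,xy)$. The sum over $i$ telescopes to $G(0,j)-G(N,j)\geq g(j)-g(N)\geq0$. The integrand is therefore at least
\[
\sum_{0\leq j\leq l<N}\big(g(j)-g(N)\big)\,g(l)\geq\tfrac12T_N^2 .
\]

\smallskip
\noindent\textbf{Step 2.} Iteration over scales.

Since $g$ is non-increasing,
\[
T_{2N}\geq\sum_{j=0}^{N-1}\big(g(j)-g(j+N)\big)=2N(A_N-A_{2N}).
\]
Set $M:=A_{2N}(u+\delta)$. By monotonicity in $u$, we have $T_{2N}\geq2N(A_N(u)-M)_+$ on $[u,u+\delta]$. Moreover, $A_{4N}(u+\delta)\leq M$. Applying~\eqref{eq:step1} with $2N$ in place of $N$ gives
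\[
4NM\geq2N^2\delta\,\big(A_N(u)-M\big)_+^2 .
\]
Hence $A_N(u)\leq M+\sqrt{2M/(N\delta)}$, which implies
\[
\sqrt{A_N(u)}\leq\sqrt{A_{2N}(u+\delta)}+\frac1{\sqrt{2N\delta}} .
\]
We apply this successively at the scales $2^iN$, $i\geq0$, with the increments $\delta_i:=\frac\delta4(\frac34)^i$, whose sum is $\delta$. In the limit,
\[
\sqrt{A_N(u)}\leq m(u+\delta)+\sqrt{\frac2{N\delta}}\,\sum_{i\geq0}\Big(\frac23\Big)^{i/2}\leq m(u+\delta)+\frac8{\sqrt{N\delta}} .\qedhere
\]
\end{proof}

\section{Divergence on the self-dual curve}\label{sec:sd}

\begin{proposition}\label{prop:sd}
If $a=b\in(0,2^{-1/4}]$, then $\sum_{n\geq0}g(n)=\infty$.
\end{proposition}

The proof uses the percolation that couples the AT and six-vertex models~\cite{GlaPel23,Lis22,Dob24}. Given $\theta$, let $\omega$ be obtained by opening each edge with $\theta_e=0$ independently with probability $2a/(1+a)$. All other edges are closed, in particular those with $s_e=-1$. Let $\omega^*$ consist of the duals of the closed edges. We write $x'\leftrightarrow y'$ for connection in $\omega^*$, and $\PP$ for the law of $(\theta,\omega)$ when $\theta$ is sampled from the infinite-volume measure.

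\begin{proof}
Assume for contradiction that $\chi:=\sum_ng(n)<\infty$. Then $m(a,a)=0$. Since $g$ is non-increasing, we also have $r\,g(r-1)\leq\chi$ for all $r\geq1$, and $r\,g(r)\to0$.

\smallskip
\noindent\textbf{Step 1.} Almost surely, all clusters of $\omega^*$ are finite. For all $x,y\in\Z^2$ and $x',y'\in(\Z^2)^*$,
\begin{equation}\label{eq:mixed}
\big|\E\big[s_xs_y\ind{x'\leftrightarrow y'}\big]\big|\leq G(x-y)\,G(x'-y').
\end{equation}

We first work in $\B_n$ with boundary condition $+$. Here $\omega^*$ is a subgraph of $\D_n$, and we write $\E_n$ for the expectation. Let $\psi$ be the twist of Lemma~\ref{lem:duality}(i), and expand
\[
W_{a,b}(\theta_e+\psi_e)=\Big((1-a)\ind{s_e=1}+b\ind{s_e=-1}\Big)+2a\ind{\theta_e+\psi_e=0}.
\]
Declare an edge open if the second term is chosen. For $\psi=0$, this reproduces the law of $(\theta,\omega)$.

Fix $s$ and $\omega$ such that $s_e=1$ on $\omega$. Then $\theta$ is determined modulo $\pi$, and the constraints imposed by the open edges form a linear system over $\Z/2\Z$ with right side $\psi/\pi$. If this system is solvable, it has as many solutions as for $\psi=0$. Identify all vertices outside $\B_n$. The system is solvable if and only if every cycle of $\omega$ contains an even number of twisted edges. By planarity, this is equivalent to $x'\leftrightarrow y'$. Using Lemma~\ref{lem:duality}(i), we obtain
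\[
\E_n\big[s_xs_y\ind{x'\leftrightarrow y'}\big]=\frac{Z^{+,\psi}_{n,a,a}}{Z^{+,0}_{n,a,a}}\,\av{s_xs_y}^{+,\psi}_{\B_n,a,a}=\av{s_{x'}s_{y'}}^\fr_{\D_n,a,a}\,\av{s_xs_y}^{+,\psi}_{\B_n,a,a}.
\]
By~\eqref{eq:G1}, the twisted expectation is bounded in absolute value by $\av{s_xs_y}^+_{\B_n,a,a}$. The free expectation lies between $0$ and $G(x'-y')$. This is again~\eqref{eq:G1}, applied in a large box in which all edges outside $\D_n$ are deleted.

Taking $x=y$, we see that the cluster of $x'$ reaches distance $r$ with probability at most $8r\,g(r)$, uniformly in $n$. This bound passes to $\PP$ and tends to zero, so all clusters are finite. It also shows that $\{x'\leftrightarrow y'\}$ is approximated by local events uniformly in $n$. Letting $n\to\infty$ gives~\eqref{eq:mixed}.

\smallskip
\noindent\textbf{Step 2.} An integer-valued function associated with each dual cluster.

For an oriented edge $e=(x,y)$, set $\nabla_e:=\frac12(s_x-s_y)\in\{-1,0,1\}$. Let $F$ be a cluster of $\omega^*$. The sum of $\nabla_e\ind{e^*\in F}$ around any face of $\Z^2$ vanishes. Indeed, the edges of the face with $\nabla_e\neq0$ are closed, so their duals all belong to the cluster of the centre of the face. Since $F$ is finite, there is a unique finitely supported function $q_F:\Z^2\to\Z$ with
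\[
q_F(x)-q_F(y)=\nabla_e\ind{e^*\in F}\qquad\text{for all }e=(x,y).
\]
We claim that
\begin{equation}\label{eq:qbound}
\E\Big[\sum_Fq_F(0)^2\Big]\leq11\chi^2 .
\end{equation}
Let $v=(n,0)$, and let $\Gamma_\pm$ be the two paths from $0$ to $v$ made of three straight segments with corners $(0,\pm n)$ and $(n,\pm n)$. Computing $q_F(0)-q_F(v)$ once along each of them gives
\[
\sum_F\big(q_F(0)-q_F(v)\big)^2=\sum_{e\in\Gamma_+}\sum_{f\in\Gamma_-}\nabla_e\nabla_f\,\ind{e'\leftrightarrow f'},
\]
where $e'$ and $f'$ are arbitrary endpoints of $e^*$ and $f^*$. If the midpoints of $e$ and $f$ are at distance at least $r$, then the summand has expectation at most $g(r-1)^2$ by~\eqref{eq:mixed} and Lemma~\ref{lem:mms}. There are at most $2r$ pairs that lie on a common vertical line at distance $r$. All other pairs, of which there are at most $9n^2$, are at distance at least $n$. The expectation of the sum is thus at most
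\[
\sum_{r\geq1}2r\,g(r-1)^2+9n^2g(n-1)^2\leq11\chi^2 .
\]
For each $F$, we have $q_F(v)=0$ for large $n$. Hence~\eqref{eq:qbound} follows from Fatou's lemma.

\smallskip
\noindent\textbf{Step 3.} The contradiction.

Since the $q_F$ are integer-valued, \eqref{eq:qbound} and translation invariance show that, almost surely, for every $x$ only finitely many $q_F(x)$ are non-zero. By the definition of $q_F$, the number
\[
\Theta:=\tfrac12s_x-\sum_Fq_F(x)\ \in\ \Z+\tfrac12
\]
does not depend on $x$. It is therefore a translation-invariant function of $(\theta,\omega)$. The measure $\PP$ is ergodic, being a factor of the product of a mixing measure and an i.i.d.\ field. Hence $\Theta$ is almost surely constant.

On the other hand, the map $(\theta,\omega)\mapsto(\theta+\frac\pi2,\omega)$ preserves $\PP$ by Lemma~\ref{lem:state}(ii). It changes the sign of $s$, of each $q_F$, and thus of $\Theta$. The constant must then be $0$, which is not in $\Z+\frac12$.
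\end{proof}

\begin{corollary}\label{cor:order}
If $0<b<a\leq2^{-1/4}$, then $m(a,b)>0$.
\end{corollary}

\begin{proof}
Otherwise, Proposition~\ref{prop:diff} with $e^{-2u}=a$ and $e^{-2(u+\delta)}=b$ would contradict Proposition~\ref{prop:sd}.
\end{proof}

\section{Exponential decay in the dual model}\label{sec:exp}
By Lemma~\ref{lem:duality}(ii), we have to show that a twist is exponentially costly in the ordered phase, under free boundary conditions. We first show that order persists under these boundary conditions, and then apply the argument of~\cite{LebPfi81} along circuits. The passage from plus to free boundary conditions is also the central issue in~\cite{Bod05}.

\begin{proposition}\label{prop:exp}
Let $(a,b_0)\in\cG$ with $m(a,b_0)>0$, and let $0<b<b_0$. There exists $c>0$ such that the model with the dual parameters $(b,a)$ satisfies
\[
\av{\cos\theta_0}^+_{\B_n,b,a}\leq e^{-cn}\qquad\text{for all }n\geq0 .
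\]
\end{proposition}

\begin{proof}
Write $b_0=e^{-2u_0}$ and $b=e^{-2u_2}$, and set $u_1:=\frac12(u_0+u_2)$ and $m_0:=m(a,b_0)$. We consider measures on $\D_n$ with weights $(a,e^{-2u})$, where $u\in[u_0,u_2]$. For $0\leq r\leq n$, let $C_r$ be the boundary circuit of $\D_r$. These circuits are disjoint. Let $G^\fr_u(x,y)$ be the expectation of $s_xs_y$ under the free measure, and $G^+_u(x,y)$ its expectation conditionally on $\theta=0$ on $C_n$. All constants below are independent of $n$.

\smallskip
\noindent\textbf{Step 1.} There exists $c_1>0$ such that at least half of the circuits $C_r$ satisfy
\begin{equation}\label{eq:good}
G^\fr_u(x,y)\geq c_1\qquad\text{for all }x,y\in C_r\text{ and }u\in[u_1,u_2].
\end{equation}

Set $\Delta_u(xy):=G^+_u(x,y)-G^\fr_u(x,y)$. The free measure is a mixture over the values on $\partial=C_n$. Thus~\eqref{eq:G2} with $s_X=s_xs_y$ and $s_Y=s_zs_x$ gives, for any vertex $z$,
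\begin{equation}\label{eq:ratio}
\Delta_u(xy)\geq G^+_u(z,x)\,G^+_u(z,y)\,|\rho(x)-\rho(y)|\geq m_0^4\,|\rho(x)-\rho(y)|,\qquad\rho:=\frac{G^\fr_u(z,\cdot)}{G^+_u(z,\cdot)} .
\end{equation}
Here we used that $G^+_u\geq m_0^2$, by~\eqref{eq:G3} with $Z=\varnothing$ and by monotonicity in $u$ and in the volume.

Let $P(u)$ be the probability under the free measure that $\theta=0$ on $C_n$. Since the edge weights are bounded away from zero and infinity, $|\log P(u)|$ is at most a constant times $n+1$. By~\eqref{eq:u}, the derivative of $\log P(u)$ is $\sum_e\Delta_u(e)$. Hence there are a constant $C$ and some $u\in[u_0,u_1]$ with $\sum_e\Delta_u(e)\leq C(n+1)$. For this $u$, at least half of the circuits satisfy $\sum_{e\in C_r}\Delta_u(e)\leq2C$.

Take an arc of such a circuit, and set $\kappa:=m_0^4/2$. Walk along the arc and add up $\Delta_u$. Whenever an edge makes the sum exceed $\kappa$, mark this edge and restart from zero after it. At most $2C/\kappa$ edges are marked, and the sum of $\Delta_u$ on each remaining piece is at most $\kappa$.

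If such a piece runs from $z$ to $z'$, then~\eqref{eq:ratio} and $\rho(z)=1$ give $\rho(z')\geq\frac12$, whence $G^\fr_u(z,z')\geq m_0^2/2$. For a marked edge $xy$, deleting all other edges in~\eqref{eq:G1} gives $G^\fr_u(x,y)\geq\tanh u_0>0$. Finally, $G^\fr_u(x,z)\geq G^\fr_u(x,y)G^\fr_u(y,z)$ by~\eqref{eq:G3}. Multiplying a bounded number of these estimates proves the bound in~\eqref{eq:good} for the chosen $u$. It extends to larger values by~\eqref{eq:G1}.

\smallskip
\noindent\textbf{Step 2.} The cost of the twist.

Let $\psi$ be the twist of Lemma~\ref{lem:duality}(ii). Let $G^\psi_u(x,y)$ be the expectation of $s_xs_y$ under the twisted free measure, and set $\varepsilon_e:=\cos2\psi_e$. Define $R(u):=Z^{\fr,\psi}_{n,a,e^{-2u}}/Z^{\fr,0}_{n,a,e^{-2u}}$. By~\eqref{eq:u},
\[
-\frac{\mathrm d}{\mathrm du}\log R(u)=\sum_{xy}\big(G^\fr_u(x,y)-\varepsilon_{xy}G^\psi_u(x,y)\big),
\]
and every summand is non-negative by~\eqref{eq:G2}. Let $u\in[u_1,u_2]$, let $C_r$ satisfy~\eqref{eq:good}, and fix $z\in C_r$. Set $\tilde\rho:=G^\psi_u(z,\cdot)/G^\fr_u(z,\cdot)$. As in~\eqref{eq:ratio}, the inequality~\eqref{eq:G2} bounds the summand of an edge $xy$ of $C_r$ from below by
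\[
c_1^2\,|\tilde\rho(x)-\varepsilon_{xy}\tilde\rho(y)| .
\]
We have $\tilde\rho(z)=1$, and exactly one edge of $C_r$ has $\varepsilon_e=-1$. By the triangle inequality, the edges of $C_r$ together contribute at least $2c_1^2$. Hence $-\frac{\mathrm d}{\mathrm du}\log R\geq c_1^2(n+1)$ on $[u_1,u_2]$.

By Lemma~\ref{lem:duality}(ii), $R(u_1)\leq1$ and $R(u_2)=\av{\cos\theta_0}^+_{\B_n,b,a}$. The claim follows with $c=c_1^2(u_2-u_1)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:AT} and~\ref{thm:general} and their corollaries}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Observe that~\eqref{eq:R} implies $\min\{a,b\}<2^{-1/4}$.

(i) By~\eqref{eq:R}, we can choose $b'\in(a,b)$ so close to $a$ that $b'\leq2^{-1/4}$ and $a^4+(bb')^2\leq1$. Then $(a,b')\succeq(a,b)$, and~\eqref{eq:G1} gives
\[
\big|\av{e^{i\theta_0}}^\xi_{\B_n,a,b}\big|\leq\av{\cos\theta_0}^+_{\B_n,a,b'} .
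\]
By Corollary~\ref{cor:order}, $m(b',b_0)>0$ for any $b_0\in(a,b')$. The right side therefore decays exponentially by Proposition~\ref{prop:exp}.

(ii) Similarly, choose $a'\in(b,a)$ with $a'\leq2^{-1/4}$ and $(aa')^2+b^4\leq1$. Then $(a,b)\succeq(a',b)$. By~\eqref{eq:G1} and Corollary~\ref{cor:order},
\[
\av{s_0}^+_{\Lambda,a,b}\geq\av{s_0}^+_{\Lambda,a',b}\geq m(a',b)>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AT}]
Set $\lambda:=e^{-4U}\in(1,1+\sqrt2]$ and $z:=a^2$, so that $b^2=\lambda(1-z)$. The self-dual point is $z_\sd=\lambda/(1+\lambda)$. Our assumption on $\lambda$ gives
\[
z_\sd\leq2^{-1/2}\qquad\text{and}\qquad(\lambda-1)z_\sd\leq1 .
\]
Part (iii) now follows from Lemma~\ref{lem:state} and Proposition~\ref{prop:sd}.

Let $J>J_\sd$. Then $b^2<z_\sd$ and $a^2+b^2=\lambda-(\lambda-1)z<2z_\sd$, so~\eqref{eq:R} holds. Since $b<1<a+b$, part (ii) follows from Theorem~\ref{thm:general}(ii) and Lemma~\ref{lem:stau}.

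Let $J<J_\sd$. Then
\[
a^2(a^2+b^2)-1=(1-z)\big((\lambda-1)z-1\big)<0,
\]
so~\eqref{eq:R} holds. As $\tau_0=\cos\theta_0+\sin\theta_0$, Theorem~\ref{thm:general}(i) gives the bound for $\tau_0$. For $s_0$, we distinguish two cases.

\smallskip
\noindent\textbf{Case 1:} $a\geq\frac25$.
If $a\geq\frac35$, choose $b'$ as in the proof of Theorem~\ref{thm:general}(i). Otherwise, set $b':=\frac35$. Then $b>\frac45$ and $(bb')^2=\frac9{25}\lambda(1-a^2)\leq1-a^4$. In either situation, we have $a<b'<\min\{b,1\}$, $a+b'\geq1$ and $(a,b')\succeq(a,b)$. By~\eqref{eq:G1} and Lemma~\ref{lem:stau},
\[
\big|\av{s_0}^\xi_{\B_n,a,b}\big|\leq\av{s_0}^+_{\B_n,a,b'}\leq\av{\cos\theta_0}^+_{\B_n,a,b'} .
\]
The pair $(a,b')$ satisfies~\eqref{eq:R}, so Theorem~\ref{thm:general}(i) applies to the right side.

\smallskip
\noindent\textbf{Case 2:} $a<\frac25$.
Since $\tanh2|U_*|=\sqrt2-1>\frac25$, we have $J<|U_*|$. Thus $J_0:=J+|U|<2|U_*|$, which means that $\sinh2J_0<1$. Given $\tau$, the configuration $s$ is an Ising model with couplings $U+J\tau_x\tau_y\in[-J_0,J_0]$. By the Griffiths--Ginibre comparison inequality~\cite{Gin70}, the absolute value of its magnetisation is at most the magnetisation of the Ising model with coupling $J_0$ and boundary condition $+$. The latter equals $\av{\tau_0}^{+,+}_{\B_n,J_0,0}$, which decays exponentially by Theorem~\ref{thm:general}(i).
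\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:villain}]
Set $q:=e^{-\beta\pi^2/2}$. The Villain weight of the angle $\frac\pi2k$ is $\sum_{j\in k+4\Z}q^{j^2/4}$. It is proportional to $W_{a,b}(\frac\pi2k)$ with
\[
a=\vartheta_4(q)/\vartheta_3(q)\qquad\text{and}\qquad b=\vartheta_2(q)/\vartheta_3(q),
\]
where the $\vartheta_i$ are the Jacobi theta constants. Jacobi's identity $\vartheta_3^4=\vartheta_2^4+\vartheta_4^4$ reads $a^4+b^4=1$. Hence~\eqref{eq:R} holds whenever $a\neq b$, and Lemma~\ref{lem:stau} applies. The ratio $\vartheta_4/\vartheta_3$ is strictly decreasing in $q$, and $\vartheta_2=\vartheta_4$ at $q=e^{-\pi}$. Thus $a-b$ has the sign of $\beta-2/\pi$, and we conclude by Theorem~\ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hf}]
We use~\cite[Proposition~5.1 and Corollary~3.2]{Dob24}, with $K=K''=J$, $K'=U$ and $\eta'=+$. They provide a coupling of $h\sim\mathtt{HF}_{n,a,b}$, an AT configuration on $\B_n$ with a mixture of boundary conditions, and a percolation configuration $\omega\subseteq E_{\B_n}$, with two properties:
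\begin{itemize}
\item $h$ is constant on each cluster of $\omega$ and on each cluster of $\omega^*$,
\item any $x,y\in\B_n$ are connected in $\omega$ with probability $\E[\tau_x\tau_y]$.
\end{itemize}
Let $N$ be the number of clusters of $\omega$ that contain a circuit surrounding the origin. Start from the cluster of the origin, and pass repeatedly from a primal or dual cluster to the cluster of the other type that immediately surrounds it. The height changes by one in each step, and we reach the infinite dual cluster, where $h=1$, after at most $2N+1$ steps. Hence $|h_0-1|\leq2N+1$.

For $1\leq k\leq n$, let $I_k$ be the indicator that $(k,0)$ is connected in $\omega$ to distance $r_k:=\min\{k,n-k\}$. Then $N\leq\sum_kI_k$. If $r_k\geq1$, we condition on the spins outside $(k,0)+\B_{r_k-1}$. A union bound and Theorem~\ref{thm:general}(i) give $\E[I_k]\leq16\,r_ke^{-c(r_k-1)}$. Therefore, $\E[N^2]^{1/2}\leq\sum_k\E[I_k]^{1/2}$ is bounded uniformly in $n$.
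\end{proof}

\begin{remark}\label{rem:limit}
The restriction~\eqref{eq:R} originates from the determinant of the matrix in~\eqref{eq:Keven}. One might hope that Proposition~\ref{prop:ineq} holds for all $a,b<1$, which includes the isotropic regime of positive association considered in~\cite{Dob24}. On general graphs, this is false.

Take the complete graph on four vertices with $\partial=\varnothing$, and let $e,f$ be disjoint edges. In the limit where all weights equal $(1,1)$, normalise the partition function to be $19$. The configurations with $s_f=-1$ then have weight $6$, and the derivatives of these two quantities in $a_e$ are $6$ and $2$. The derivative of the probability of $\{s_f=-1\}$ is thus $\frac2{19}-\frac{36}{361}>0$. By continuity, $\av{s_f}$ is strictly decreasing in $a_e$ for all weights near $(1,1)$. A monotonicity argument of this kind for the entire self-dual curve would therefore have to use the geometry of $\Z^2$.
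\end{remark}

\end{document}
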